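# The noncommutative Julia–Wolff–Carathéodory derivative is linear outside a set of codimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belinschi's noncommutative Julia–Wolff–Carathéodory theorem needs an extra hypothesis to conclude that the boundary derivative is completely positive and independent of the direction of approach. We show that complete positivity always holds. Under a countability assumption that cannot simply be omitted, independence of the direction holds outside countably many Lipschitz graphs of codimension two. This codimension is sharp, and the results hold on the whole topological boundary. The geometric argument also applies to every Schur function on the polydisc. On the bidisc it shows that the possible sets of B-points that are not C-points are exactly the countable subsets of the torus.

## 1. Introduction

### 1.1 Setting

Let $\mathcal A$ be a unital C\*-algebra, or more generally a closed, selfadjoint, unital subspace of one. A *representation* is a unital \*-representation of the ambient algebra. We write $x>0$ if $x$ is positive and invertible. Put
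$$H_n=\{Z\in M_n(\mathcal A):\Im Z>0\},\qquad H=H_1,\qquad \ell(Z)=\min\operatorname{spec}(\Im Z).$$
Then $\partial H=\{\alpha\in\mathcal A:\ell(\alpha)=0\}$, and the distinguished boundary is $\mathcal A_{sa}$. Matrix amplifications, such as $\alpha\otimes1_n$, are not indicated in the notation.

Let $\mathcal E$ be a Hilbert space. An *nc Pick function* is a family of holomorphic maps $f:H_n\to B(\mathcal E^n)$ with $\Im f\ge0$ that respects direct sums and scalar similarities. The linear map $\Delta f(Z,W)$ sends a small $b$ to the upper right corner of $f\left(\begin{smallmatrix}Z&b\\0&W\end{smallmatrix}\right)$. One has $\Delta f(Z,Z)=f'(Z)$.

We call $\alpha\in\partial H$ a *Julia point* of $f$ if
$$\liminf_{H\ni z\to\alpha}\frac{\langle\Im f(z)\xi,\xi\rangle}{\ell(z)}<\infty\qquad\text{for every }\xi\in\mathcal E .$$
The *inward directions* at $\alpha$ form the open convex cone
$$\mathcal C_n(\alpha)=\{h\in M_n(\mathcal A):\alpha+th\in H_n\text{ for some }t>0\}\supset H_n .$$
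Since $\Im\alpha\ge0$,
$$\Im(\alpha+t_0h)\ge t_0\delta\quad\Longrightarrow\quad \Im(\alpha+th)\ge t\delta\quad(0<t\le t_0).\tag{1}$$

### 1.2 Previous results

Belinschi [B, Theorem 2.2] treats self-maps of the half-plane of a von Neumann algebra at a point $\alpha=\alpha^*$, under a hypothesis which implies that $\alpha$ is a Julia point. He proves that $f(\alpha)$ exists and that $\Im f(\alpha+iyv)/y$ converges strongly for $v>0$; see also [BBL]. He also proves that $f'(\alpha+\zeta v)$ and $\Delta f(\alpha+\zeta v_1,\alpha+\zeta v_2)$ have pointwise weak limits as $\zeta\to0$ nontangentially.

To conclude that these limits are completely positive and independent of the directions, he assumes in addition that the gradients on two-dimensional slices converge. This is his item (1′). An example of Agler, McCarthy and Young [AMY1] shows that independence can fail at a given point.

For finitely many matrix variables, McCarthy and Pascoe [MP1] prove a Julia inequality on the whole boundary. At distinguished boundary points they obtain a homogeneous nc directional derivative.

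In the commutative case, directional derivatives are described in [AMY1, AMY2, ATY] for the bidisc and in [AELY] for the Schur–Agler class of the polydisc. Criteria for linearity at a given point appear in [AMY1, MP2].

All these results concern one point at a time. For a rational inner function, nonlinearity is confined to the indeterminacy set. For general functions I know of no earlier bound on the set where it occurs, even on the bidisc.

### 1.3 New results

When a representation $\pi$ is fixed, we write $h$ for $\pi(h)$ inside operator products.

**Theorem A.** *Let $\alpha\in\partial H$ be a Julia point of an nc Pick function $f$. Then $f(\alpha)=\lim_{t\downarrow0}f(\alpha+it)$ exists in norm and is selfadjoint. There are a representation $\pi$ on a Hilbert space $\mathcal K$, a bounded operator $V:\mathcal E\to\mathcal K$ and an orthogonal projection $P$ with*
$$PV=0,\qquad(\Im\alpha)V=0,\qquad(\Im\alpha)P=0,\tag{2}$$
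*for which the following hold. Write $S(h)=(PhP)^{-1}P$, with the inverse taken on the range of $P$.*

**(a)** *For $h\in\mathcal C_n(\alpha)$, $h'\in\mathcal C_m(\alpha)$ and $b\in M_{n\times m}(\mathcal A)$,*
$$g(h):=\lim_{t\downarrow0}\frac{f(\alpha+th)-f(\alpha)}t=V^*\big(h-hS(h)h\big)V,\tag{3}$$
$$\lim_{s,t\downarrow0}\Delta f(\alpha+sh,\alpha+th')(b)=V^*\big(1-hS(h)\big)\,b\,\big(1-S(h')h'\big)V.\tag{4}$$
*The limits hold in the strong-$*$ topology, uniformly for $h,h'$ in compact sets.*

**(b)** *For every $v>0$ in $M_n(\mathcal A)$, the nontangential limit $\lim_{\zeta\to0}f'(\alpha+\zeta v)$ is completely positive.*

**(c)** *For $h\in\mathcal A_{sa}$ we have $g''(i)(h,h)=2i\,V^*hPhV$. The map $g$ is linear on $H$ if and only if $P\pi(\mathcal A)V=0$. In that case all the limits (3) and (4) are given by the single completely positive map $V^*\pi(\cdot)V$.*

**(d)** *Every triple $(\pi,V,P)$ satisfying (2) occurs for some $f$.*

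The *defect* of a Julia point is the real codimension in $\mathcal A_{sa}$ of
$$\{h:g''(i)(h,h)=0\}=\{h:PhV=0\}.$$
Let $\Sigma_k(f)$ be the set of Julia points of defect at least $k$. At every Julia point outside $\Sigma_1(f)$, the full conclusion of Belinschi's item (1′) holds, with strong-\* convergence.

Call a subset of $\mathcal A$ **$m$-thin** if it is a countable union of sets $E$ of the following kind. There are a constant $L$ and a bounded, \*-preserving, complex linear projection $\Pi$ on $\mathcal A$, of rank $m$ and with $\Pi1=1$, such that
$$\|\Pi(\alpha-\beta)\|\le L\,\|(1-\Pi)(\alpha-\beta)\|\qquad(\alpha,\beta\in E).\tag{5}$$
Thus $E$ is a Lipschitz graph over a subset of a subspace of complex codimension $m$. Likewise $E\cap\mathcal A_{sa}$ is a Lipschitz graph of real codimension $m$ in $\mathcal A_{sa}$. A thin set meets each line $\alpha+\mathbb R1$ in a countable set.

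**Theorem B (main theorem).** *Let $f$ be an nc Pick function.*

**(a)** *Suppose that $\mathcal E$ is separable and that one of the following holds:*

- *$\mathcal A$ is separable;*
- *$\mathcal A$ is a von Neumann algebra with separable predual, and $f'(z)$ is weak-$*$ continuous for each $z\in H$.*

*Then $\Sigma_k(f)$ is $(k+1)$-thin for every $k\ge1$. In particular, $\Sigma_1(f)$ is $2$-thin.*

**(b)** *With no assumption on $\mathcal A$ or $\mathcal E$, the set $\Sigma_1(f)\cap\mathcal A_{sa}$ is $\sigma$-porous in $\mathcal A_{sa}$.*

The continuity condition in (a) holds, for example, for Cauchy transforms $z\mapsto\mathbb E[(X-z)^{-1}]$, where $X=X^*$ and $\mathbb E$ is a normal conditional expectation. Section 4 shows that $k+1$ is optimal and that (a) fails without a countability assumption.

For holomorphic $\varphi:\mathbb D^d\to\mathbb D$, a point $\tau\in\partial\mathbb D^d$ is a *B-point* if
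$$\liminf_{\lambda\to\tau}\frac{1-|\varphi(\lambda)|}{1-\|\lambda\|_\infty}<\infty.$$
It is a *C-point* if there are $\omega\in\mathbb T$ and $\eta\in\mathbb C^d$ such that $\varphi(\lambda)=\omega+\eta\cdot(\lambda-\tau)+o(\|\lambda-\tau\|)$ nontangentially [AMY1]. Let $N(\varphi)$ be the set of B-points that are not C-points.

**Theorem C.** *Let $d\ge2$.*

**(a)** *For every holomorphic $\varphi:\mathbb D^d\to\mathbb D$, the set $N(\varphi)$ is a countable union of Lipschitz images of subsets of $\mathbb C^{d-2}$. The set $N(\varphi)\cap\mathbb T^d$ is a countable union of Lipschitz images of subsets of $\mathbb R^{d-2}$.*

**(b)** *For $d=2$, the sets $N(\varphi)$ are exactly the at most countable subsets of $\mathbb T^2$.*

No Schur–Agler assumption is made in Theorem C.

Theorems B and C are the principal new results. Compared with [B], Theorem A adds unconditional complete positivity, strong-\* convergence of the derivatives, arbitrary boundary points, and an exact description of the possible limits. Its proof uses the Hilbert space model method of [AMY1, ATY, MP1, AELY].

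Stratifying a singular set by the symmetries of blow-ups is an idea of Federer and Almgren; see [W]. For convex functions the analogous exceptional set has codimension one [Z]. Here holomorphy gains a further dimension.

## 2. Scalar holomorphic functions

In this section $F:H\to\mathbb C$ is any holomorphic function with $\Im F\ge0$. No nc structure is assumed.

We use the following classical facts. A holomorphic $\phi$ on $\mathbb C^+$ with $\Im\phi\ge0$ has a Nevanlinna representation
$$\Im\phi(x+iy)=by+\int_{\mathbb R}\frac{y\,d\mu(s)}{(s-x)^2+y^2},\qquad b\ge0,\ \mu\ge0.\tag{6}$$
Hence $\Im\phi(iy)/y$ is nonincreasing in $y$. If its supremum $\theta$ is finite, the Julia–Carathéodory theorem gives a real boundary value $\phi(0)$ with $(\phi(\zeta)-\phi(0))/\zeta\to\theta$ nontangentially. By Schwarz–Pick, $|\phi'(iy)|\le\theta$, so $|\phi(iy)-\phi(0)|\le\theta y$.

Also, Carathéodory's inequality, applied on complex lines, shows that a holomorphic $\Psi$ with $\Im\Psi\ge0$ on a ball $B(h_0,r)$ satisfies
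$$|\Psi(h)|\le3|\Psi(h_0)|\qquad(\|h-h_0\|\le r/2).\tag{7}$$

For $\alpha\in\partial H$ put $\theta(\alpha)=\liminf_{z\to\alpha}\Im F(z)/\ell(z)$. Call $\alpha$ a Julia point of $F$ if this is finite. The next lemma is a standard normal families argument; compare [MP1].

**Lemma 1.** *We have $\theta(\alpha)=\sup_{t>0}\Im F(\alpha+it)/t$. At a Julia point, put $F(\alpha)=\lim_{t\downarrow0}F(\alpha+it)\in\mathbb R$ and*
$$F_{\alpha,t}(h)=\frac{F(\alpha+th)-F(\alpha)}t .$$
*Then $|F_{\alpha,t}(h)|\le3\theta(\alpha)$ for $\|h-i\|\le\frac12$ and all $t>0$. As $t\downarrow0$, the functions $F_{\alpha,t}$ are locally equi-Lipschitz and converge, uniformly on compact subsets of $\mathcal C_1(\alpha)$, to a holomorphic function $G_\alpha$. It satisfies $\Im G_\alpha\ge0$ and $G_\alpha(yh)=yG_\alpha(h)$ for $y>0$. Moreover,*
$$G_\alpha(\zeta v)=\zeta c(v),\qquad c(v):=\lim_{t\downarrow0}\frac{\Im F(\alpha+itv)}t\qquad(v>0,\ \zeta\in\mathbb C^+).\tag{8}$$

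*Proof.* Since $\ell(\alpha+it)=t$, the number $\theta(\alpha)$ is at most the supremum. For $z\in H$ with $\ell(z)\le t$, monotonicity for $\zeta\mapsto F(z-i\ell(z)+\zeta)$ gives
$$\frac{\Im F(z+i(t-\ell(z)))}{t}\le\frac{\Im F(z)}{\ell(z)}.$$
Letting $z\to\alpha$ gives the reverse inequality.

Suppose $\theta(\alpha)<\infty$. Then $|F_{\alpha,t}(i)|\le\theta(\alpha)$. Since $B(i,1)\subset H$, inequality (7) gives the stated bound.

Fix $t_0>0$. By (1), all $F_{\alpha,t}$ with $t\le t_0$ are defined on the convex open set $\Omega=(H-\alpha)/t_0\supset H$. Applying (7) along chains of balls shows that they are locally uniformly bounded on $\Omega$. Hence they are locally equi-Lipschitz.

In particular, $F(\alpha+itv)-F(\alpha)=O(t)$ for $v>0$. The one-variable theorem then gives $F_{\alpha,t}(\zeta v)\to\zeta c(v)$.

Let $X\ni1$ be a finite-dimensional selfadjoint subspace of $\mathcal A$. The set $\{iv:v\in X,\ v>0\}$ is a set of uniqueness for $\Omega\cap X$, so Montel's theorem gives convergence on $\Omega\cap X$. Thus we have pointwise convergence on $\Omega$, and it is uniform on compact sets by equicontinuity. The limit is locally bounded and holomorphic on finite-dimensional slices, hence holomorphic.

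Finally, the sets $\Omega$ increase to $\mathcal C_1(\alpha)$ as $t_0\downarrow0$. Homogeneity follows from $F_{\alpha,t}(yh)=yF_{\alpha,ty}(h)$. ∎

We call $G_\alpha$ the *tangent map* at $\alpha$.

**Lemma 2.** *The form $q_\alpha(h,h')=\frac1{2i}G_\alpha''(i)(h,h')$ on $\mathcal A_{sa}$ is real and positive semidefinite, and $q_\alpha(1,\cdot)=0$. For $h\in\mathcal A_{sa}$, the measure $\mu$ in (6) for $\phi(\zeta)=G_\alpha(h+\zeta)$ has total mass $q_\alpha(h,h)$. The map $G_\alpha$ is linear if and only if $q_\alpha=0$.*

*Proof.* Drop the index $\alpha$. For small real $s$ we have $G(i+ish)=ic(1+sh)$, with $c$ real. Therefore $G'(i)h$ and $q(h,h)$ are real. By homogeneity, as $y\to\infty$,
$$G(h+iy)=yG(i+h/y)=i\theta y+G'(i)h+\frac{i\,q(h,h)}y+O(y^{-2}).$$
Comparison with (6) gives $b=\theta$ and, by monotone convergence, $\mu(\mathbb R)=q(h,h)$. So $q\ge0$. Since $G(\zeta1)=\theta\zeta$, we have $q(1,1)=0$, and hence $q(1,\cdot)=0$.

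If $q=0$, all these measures vanish. Then $G(h+i)=i\theta+G'(i)h=G'(i)(h+i)$ for every $h\in\mathcal A_{sa}$, so $G=G'(i)$ by analytic continuation. The converse is clear. ∎

The next proposition is the central step.

**Proposition 3.** *Let $D\subset\mathcal A_{sa}$ be countable and let $k\ge1$. The set of Julia points $\alpha$ at which $q_\alpha$ has rank at least $k$ on $\operatorname{span}_{\mathbb R}D$ is $(k+1)$-thin.*

*Proof.* At each such point there are $h_1,\dots,h_k\in D$ for which the matrix $(q_\alpha(h_j,h_l))$ is positive definite. There are countably many such tuples. So we fix one and consider only the points $\alpha$ for which this matrix is positive definite.

Since $q_\alpha(1,1)=0$, the space $X=\operatorname{span}_{\mathbb C}(1,h_1,\dots,h_k)$ has dimension $k+1$. Fix a bounded \*-preserving projection $\Pi$ onto $X$. For a holomorphic function $\Psi$ put
$$J\Psi(h)=\big(\Psi'(h)|_X,\ \Psi''(h)|_{X\times X}\big).$$
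This takes values in a fixed finite-dimensional normed space $\mathcal J$.

*Step 1. The map $X\ni w\mapsto JG_\alpha(i+w)$ has injective differential at $0$.*

Let $e$ lie in the kernel of the differential. Then $G_\alpha''(i)(e,\cdot)=0$ on $X$. In the basis $1,h_1,\dots,h_k$, the form $G_\alpha''(i)$ has matrix $0\oplus2i(q_\alpha(h_j,h_l))$. Therefore $e\in\mathbb C1$.

Homogeneity gives $G_\alpha''(iy)=y^{-1}G_\alpha''(i)$. Differentiating at $y=1$,
$$i\,G_\alpha'''(i)(1,\cdot,\cdot)=-G_\alpha''(i),$$
which is nonzero on $X\times X$. But $G_\alpha'''(i)(e,\cdot,\cdot)$ vanishes there, so $e=0$.

*Step 2. A countable decomposition.*

By Step 1 and compactness of spheres in $X$, there are rationals $\rho\in(0,\frac18]$ and $\varepsilon>0$ such that
$$\|JG_\alpha(i+w)-JG_\alpha(i)\|\ge5\varepsilon\qquad(w\in X,\ \|w\|=\rho).\tag{9}$$
By Lemma 1 and Cauchy's estimates in $X$, there is a rational $r>0$ such that
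$$\|JF_{\alpha,t}(i+w)-JG_\alpha(i+w)\|\le\varepsilon\qquad(0<t\le r,\ w\in X,\ \|w\|\le\rho).\tag{10}$$
By the bound in Lemma 1 and Cauchy's estimates in $\mathcal A$, there is an integer $K\ge1$ such that every $JF_{\alpha,t}$ is $K$-Lipschitz on $\{h\in\mathcal A:\|h-i\|\le\frac14\}$.

The spaces $\mathcal J$ and $X$ are separable. We can therefore split our points into countably many sets $E$ such that $\rho,\varepsilon,r,K$ are constant on $E$ and
$$\|JG_\alpha(i)-JG_\beta(i)\|\le\varepsilon,\qquad\|\Pi(\beta-\alpha)\|\le\rho r\qquad(\alpha,\beta\in E).\tag{11}$$

*Step 3. Each $E$ satisfies (5).*

Put $\eta=\min(\frac18,\varepsilon/K)$. Take $\alpha,\beta\in E$ and write $\beta-\alpha=x+\nu$, where $x=\Pi(\beta-\alpha)$. Suppose that $\|x\|>(\rho/\eta)\|\nu\|$.

Set $t=\|x\|/\rho\in(0,r]$ and $w=x/t$. Then $\|w\|=\rho$ and $\|\nu/t\|<\eta$. The functions $h\mapsto F_{\beta,t}(h)$ and $h\mapsto F_{\alpha,t}(h+w+\nu/t)$ differ by a constant. Hence
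$$JF_{\beta,t}(i)=JF_{\alpha,t}(i+w+\nu/t).$$
Consider the list
$$JG_\alpha(i+w),\quad JF_{\alpha,t}(i+w),\quad JF_{\beta,t}(i),\quad JG_\beta(i),\quad JG_\alpha(i).$$
Consecutive terms differ by at most $\varepsilon$. This follows, in order, from (10) at $\alpha$, the Lipschitz bound, (10) at $\beta$, and (11). So the first and last terms differ by at most $4\varepsilon$, contradicting (9). Thus (5) holds with $L=\rho/\eta$. ∎

## 3. Proof of Theorem A

### 3.1 A model

The following lemma is a half-plane form of the known model theorems for nc functions [AM, BMV, PT, PPT]. We include a proof in the generality needed. It uses Arveson's extension theorem and Stinespring's theorem [Pa].

**Lemma 4.** *There are a representation $\pi$ on a Hilbert space $\mathcal K$ and bounded operators $u(Z):\mathcal E^n\to\mathcal K^n$, for $Z\in H_n$, such that*
$$Tf(Z)-f(W)^*T=u(W)^*\,\pi(TZ-W^*T)\,u(Z)\tag{12}$$
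*for all $Z\in H_n$, $W\in H_m$ and $T\in M_{m\times n}(\mathbb C)$.*

*Proof.* For $Z\in H_N$ and $T\in M_N(\mathbb C)$, put $L_Z(T)=(TZ-Z^*T)/2i$. This map preserves adjoints. If $T=T^*$ and $Tx=\lambda x$ with $x\ne0$, then $x^*L_Z(T)x=\lambda\,x^*(\Im Z)x$, and $x^*(\Im Z)x>0$. It follows that $L_Z$ is injective and that $L_Z(T)\ge0$ implies $T\ge0$.

Suppose $L_Z(T)\ge0$, and let $Q=(T+\epsilon)^{1/2}$ with $\epsilon>0$. Then
$$\Im(QZQ^{-1})=Q^{-1}L_Z(T+\epsilon)Q^{-1}>0.$$
Therefore $\Im(Qf(Z)Q^{-1})\ge0$, that is, $L_{f(Z)}(T+\epsilon)\ge0$. Letting $\epsilon\to0$ shows that the map $L_Z(T)\mapsto L_{f(Z)}(T)$ is positive. The same argument for $Z\oplus\dots\oplus Z$ shows that it is completely positive.

Its domain becomes an operator system after conjugation by $(\Im Z)^{-1/2}$. The theorems of Arveson and Stinespring give a representation $\pi$ and an operator $U:\mathcal E^N\to\mathcal K^N$ with
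$$L_{f(Z)}(T)=U^*\pi(L_Z(T))U.$$
Take $Z=Z_1\oplus\dots\oplus Z_r$, and let $u(Z_j)$ be the $j$-th diagonal block of $U$. Choosing $T$ supported in a single block gives (12) for all pairs from $\{Z_1,\dots,Z_r\}$.

The case $T=1$, $W=Z$ of (12) gives $\|u(Z)\|^2\le\|\Im f(Z)\|/\ell(Z)$, independently of the finite set. Take the Hilbert space ultraproduct of these data along a cofinal ultrafilter on the finite subsets of $\bigcup_nH_n$. Then (12) holds for all pairs. ∎

### 3.2 A realization centred at $\alpha$

Apply Lemma 1 to each function $\langle f(\cdot)\xi,\xi\rangle$. By the uniform boundedness principle, there is $M$ with
$$\Im f(\alpha+it)\le Mt\qquad(t>0).\tag{13}$$
Put $u_t=u(\alpha+it)$ and $p=\pi(\Im\alpha)\ge0$. By (12), $u_t^*(p+t)u_t\le Mt$. So $\|u_t\|^2\le M$ and $\|p^{1/2}u_t\|^2\le Mt$. Therefore
$$f(\alpha+it)-f(\alpha+is)^*=i\,u_s^*(2p+s+t)u_t\longrightarrow0$$
in norm as $s,t\downarrow0$. Thus $f(\alpha)$ exists in norm and is selfadjoint.

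Let $V$ be a weak operator cluster point of $u_t$ as $t\downarrow0$. Then $pV=0$. Set $u(\alpha)=V$. Passing to the limit, (12) remains true when one of $Z,W$ equals $\alpha$. It also holds when both do, since then both sides vanish.

Let $\mathcal L\subset\mathcal E^2\oplus\mathcal K^2$ be the linear span of all quadruples of $j$-th coordinates
$$\big(\xi_j,\ (f(Z)\xi)_j,\ (u(Z)\xi)_j,\ (Zu(Z)\xi)_j\big).$$
Here $Z\in H_n$, or $Z=\alpha$ and $n=1$; also $\xi\in\mathcal E^n$ and $j\le n$. Taking matrix units for $T$ in (12) shows that any two elements $(\xi,\eta,x,y)$ and $(\xi',\eta',x',y')$ of $\mathcal L$ satisfy
$$\langle\eta,\xi'\rangle-\langle\xi,\eta'\rangle=\langle y,x'\rangle-\langle x,y'\rangle .$$
Hence
$$\Lambda_0=\{(x,y):(0,\eta,x,y)\in\mathcal L\text{ for some }\eta\}$$
is a symmetric linear relation. The relation $\Lambda_0\oplus(-\Lambda_0)$ has equal deficiency indices. After replacing $\pi$ by $\pi\oplus\pi$, we may therefore extend $\Lambda_0$ to a selfadjoint relation $\Lambda$.

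Every selfadjoint relation has the form
$$\Lambda=\{(x,A_1x+y):x\in\operatorname{dom}A_1,\ P_1y=0\},$$
where $P_1$ is a projection and $A_1$ is a selfadjoint operator on $P_1\mathcal K$ [S, §14.1]. For a bounded operator $Y$ on $\mathcal K^n$ with $\Im Y\ge\delta>0$ or $\Im Y\le-\delta<0$, put
$$R(Y)=(A_1-P_1YP_1)^{-1}P_1 .$$
Then $\|R(Y)\|\le1/\delta$, $R(Y)^*=R(Y^*)$, the resolvent identity holds, and
$$x=R(Y)y\iff(x,\,y+Yx)\in\Lambda.\tag{14}$$

Let $Z\in H_n$, $\xi\in\mathcal E^n$ and $x=(u(Z)-V)\xi$. Subtracting the quadruples for $\alpha$ from those for $Z$ gives $(x,\ Zx+(Z-\alpha)V\xi)\in\Lambda$. By (14),
$$u(Z)=V+R(Z)(Z-\alpha)V.\tag{15}$$
Since $V^*\alpha^*=V^*\alpha$, identity (12) with $W=\alpha$ gives $f(Z)-f(\alpha)=V^*(Z-\alpha)u(Z)$. Thus
$$f(Z)=f(\alpha)+V^*(Z-\alpha)V+V^*(Z-\alpha)R(Z)(Z-\alpha)V.\tag{16}$$
Evaluating (16) on upper triangular matrices gives
$$\Delta f(Z,W)(b)=V^*\big(1+(Z-\alpha)R(Z)\big)\,b\,\big(1+R(W)(W-\alpha)\big)V.\tag{17}$$

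### 3.3 The limit of the resolvent

Let $\mathcal N=\{x:(x,\alpha x)\in\Lambda\}$, a closed subspace, and let $P$ be the projection onto it. If $(x,\alpha x)$ or $(x,\alpha^*x)$ lies in $\Lambda$, symmetry gives $\langle px,x\rangle=0$, so $px=0$. Therefore $pP=0$, and $\mathcal N$ is unchanged if $\alpha$ is replaced by $\alpha^*$. Since $\Lambda$ is selfadjoint, it follows that
$$\{y-\alpha x:(x,y)\in\Lambda\}\ \text{ is a dense subspace of }\mathcal N^\perp.\tag{18}$$

Let $h\in\mathcal C_n(\alpha)$, and choose $t_0,\delta>0$ as in (1). Then $P(\Im h)P\ge\delta P$, so $S(h)$ is defined. Put $R_t=tR(\alpha+th)$, so that $\|R_t\|\le1/\delta$ for $t\le t_0$. We claim that
$$R_t\longrightarrow-S(h)\quad\text{strong-}*\text{ as }t\downarrow0.\tag{19}$$

Every $y\in\mathcal K^n$ decomposes as $hS(h)y+(y-hS(h)y)$. The first term lies in $h\mathcal N^n$ and the second in $(\mathcal N^n)^\perp$. We treat these two subspaces separately.

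For $x\in\mathcal N^n$, (14) gives $R_thx=-x=-S(h)hx$.

For $(x,y)\in\Lambda$, (14) gives $R(\alpha+th)(y-\alpha x-thx)=x$. Hence
$$R_t(y-\alpha x)=t(x+R_thx)\to0.$$
By (18) and boundedness, $R_t\to0$ strongly on $(\mathcal N^n)^\perp$, where $S(h)$ also vanishes.

This proves strong convergence. The same argument with $\alpha^*$ and $h^*$ applies to $R_t^*$, which proves (19).

The constants $t_0,\delta$ can be chosen locally uniformly in $h$. By the resolvent identity, the maps $h\mapsto tR(\alpha+th)$ are then locally equi-Lipschitz. So (19) is uniform on compact sets of directions.

### 3.4 Conclusion

By (15) and (19) with $h=i$, we have $u_t\to V-PV$ strongly. Since $V$ is a weak cluster point of $u_t$, it follows that $PV=0$. This completes (2).

**(a)** Insert (19) into (16) and (17). Multiplication is jointly strong-\* continuous on bounded sets, so (3) and (4) follow.

**(b)** Write $\zeta=t\lambda$, with $\lambda$ in a compact arc of the open upper unit semicircle. We have $\lambda S(\lambda v)=S(v)=S(v)^*$. By (4), the limit is
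$$b\mapsto U_v^*\pi(b)U_v,\qquad U_v=(1-S(v)v)V,$$
which is completely positive.

**(c)** Since $PV=0$, for $h=h^*$ we have
$$g(i+sh)=V^*(i+sh)V-s^2V^*hS(i+sh)hV.$$
As $S(i)=-iP$, this gives the formula for $g''(i)$. If $g$ is linear, then $PhV=0$ for all selfadjoint $h$, and hence for all $h$. Conversely, if $P\pi(\mathcal A)V=0$, every term containing $S$ in (3) and (4) vanishes.

**(d)** Given a triple satisfying (2), define $g$ by the right side of (3), and set $f(Z)=g(Z-\alpha)$. This is a holomorphic nc function.

Let $h=Z-\alpha$ and $U=(1-S(h)h)V$. Then $PhU=0$ and $U-V=P(U-V)$, so $g(h)=U^*hU$. Also $(\Im\alpha)U=0$. Hence $\Im f(Z)=U^*(\Im Z)U\ge0$.

Finally, $f(\alpha+th)=tg(h)$. So $\alpha$ is a Julia point, and (3) and (4) hold with the given triple. ∎

## 4. Proof of Theorem B, and sharpness

### 4.1 Proof of (a)

Let $(\xi_j)$ be an orthonormal basis of $\mathcal E$. Put $\omega=\sum_j2^{-j}\langle\,\cdot\,\xi_j,\xi_j\rangle$ and $F=\omega\circ f$ on $H$.

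By (13), each Julia point $\alpha$ of $f$ is a Julia point of $F$. By Theorem A, $G_\alpha=\omega\circ g$ and
$$q_\alpha(h,h)=\sum_j2^{-j}\|PhV\xi_j\|^2.$$
So the defect of $\alpha$ is the codimension of the null space $N_\alpha$ of $q_\alpha$.

Give $\mathcal A_{sa}$ the norm topology in the first case of the theorem and the weak-\* topology in the second. Fix a countable dense set $D$.

We claim that $N_\alpha$ is closed. In the first case this is clear. In the second, $G_\alpha'(h)$ is the pointwise limit of the normal functionals $F'(\alpha+h/n)$. It is therefore normal, because the predual $\mathcal A_*$ is weakly sequentially complete [T, Corollary III.5.2]. Each $G_\alpha''(i)(h',\cdot)$ is a norm limit of difference quotients of $G_\alpha'$, so it is normal too. Thus $N_\alpha=\bigcap_{h'}\ker q_\alpha(h',\cdot)$ is weak-\* closed.

Suppose $q_\alpha$ has rank less than $k$ on $\operatorname{span}_{\mathbb R}D$. Since $q_\alpha\ge0$, we then have $D\subset N_\alpha+Y$ for some subspace $Y$ with $\dim Y<k$. This sum is closed, so it equals $\mathcal A_{sa}$, and the defect is less than $k$.

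Hence $\Sigma_k(f)$ is contained in the $(k+1)$-thin set of Proposition 3. ∎

### 4.2 Proof of (b)

Recall that $E$ is *porous* if for each $\alpha\in E$ there is $\gamma>0$ such that every sufficiently small ball $B(\alpha,r)$ contains a ball of radius $\gamma r$ disjoint from $E$. A *$\sigma$-porous* set is a countable union of porous sets.

For $M\in\mathbb N$, let $E_M$ be the set of $\alpha\in\Sigma_1(f)\cap\mathcal A_{sa}$ satisfying (13). It suffices to show that $E_M$ is porous.

Let $\alpha\in E_M$. Choose a unit vector $\xi$ and $h=h^*$ with $PhV\xi\ne0$, and put $F=\langle f(\cdot)\xi,\xi\rangle$. Then $q_\alpha(h,h)>0$. By Lemma 2, the function $\zeta\mapsto G_\alpha(h+\zeta)$ has a nonzero Nevanlinna measure. By Stieltjes inversion, there are $x\in\mathbb R$ and $y>0$ with $\Im G_\alpha(h+x+iy)>My$.

By the convergence and equicontinuity in Lemma 1, there is $\epsilon>0$ such that
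$$\Im F(\alpha+te+ity)=t\,\Im F_{\alpha,t}(e+iy)>Mty$$
whenever $0<t<\epsilon$, $e=e^*$ and $\|e-h-x\|<\epsilon$. So (13) fails at $\alpha+te$. Thus the ball $B(\alpha+t(h+x),\epsilon t)$ in $\mathcal A_{sa}$ misses $E_M$ for all small $t$. ∎

### 4.3 Sharpness

**The codimension $k+1$ is optimal.** Let $\mathcal A=\mathbb C^d$ with $d\ge k+1$, and let
$$f(z)=(z_1^{-1}+\dots+z_{k+1}^{-1})^{-1}.$$
Multiplying by $1\in\mathcal A$ makes this a self-map. Every $\alpha\in\{0\}^{k+1}\times\mathbb R^{d-k-1}$ is a Julia point with $g=f$. A Taylor expansion gives
$$q_\alpha(h,h)=\frac1{(k+1)^2}\sum_{j\le k+1}(h_j-\bar h)^2,$$
where $\bar h$ is the mean of $h_1,\dots,h_{k+1}$. This form has rank $k$. So $\Sigma_k(f)$ contains a subspace of codimension $k+1$ in $\mathcal A_{sa}$.

**A countability assumption is needed in B(a).** Let $\mathcal A=\mathbb C^2$, $\mathcal E=\ell^2([0,1])$ and
$$f(z)=\bigoplus_{s\in[0,1]}2\big((z_1-s)^{-1}+(z_2-s)^{-1}\big)^{-1}.$$
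Then $\Im f(\zeta1)=\Im\zeta$, so every $s1$ is a Julia point. For $s\in[0,1]$, the $s$-th entry of the tangent map at $s1$ is nonlinear. Hence $\Sigma_1(f)$ contains a segment of $\mathbb R1$ and is not thin.

**Norm convergence fails in A(a).** For $\mathcal A=\mathbb C$ and $f(z)=\bigoplus_{j\ge1}(z^{-1}-j)^{-1}$, we have $\Im f(it)/t=\bigoplus_j(1+j^2t^2)^{-1}$. This tends to $1$ strongly but not in norm.

## 5. Proof of Theorem C

### 5.1 The upper bound

A *chart* is a choice of Cayley transform $\mathbb D\to\mathbb C^+$, with pole at $1$ or $-1$, in each variable and in the target. There are finitely many charts. Each turns $\varphi$ into a function $F$ as in Section 2, with $\mathcal A=\mathbb C^d$.

Let $\tau$ be a B-point. Along a subsequence of a sequence witnessing this, $\varphi$ tends to some $\omega\in\mathbb T$. Choose a chart whose poles avoid $\omega$ and the respective coordinates of $\tau$. Along the subsequence, $\Im F\asymp1-|\varphi|$ and $\ell(z)\asymp1-\|\lambda\|_\infty$. So $\tau$ corresponds to a Julia point $\alpha$ of $F$. Conversely, a Julia point in any chart is a B-point.

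Here
$$\mathcal C_1(\alpha)=\{h:\Im h_j>0\text{ whenever }\alpha_j\in\mathbb R\}.$$
Nontangential approach means $z=\alpha+th$ with $t\downarrow0$ and $h$ in a compact subset of this cone. By Lemma 1, $\tau$ is a C-point exactly when $G_\alpha$ is linear.

Now apply Lemma 2 and Proposition 3, with $D$ a basis of $\mathbb R^d$ and $k=1$. In each chart, the Julia points with nonlinear tangent map form a $2$-thin set. Inverse Cayley transforms are Lipschitz on the closed half-plane, so (a) follows.

For $d=2$ this shows that $N(\varphi)$ is countable. It also lies in $\mathbb T^2$, as is known [AMY2]. Indeed, if $\Im\alpha_2>0$, then $G_\alpha$ is entire in $h_2$ with nonnegative imaginary part. It is therefore independent of $h_2$, and $G_\alpha(h)=\theta(\alpha)h_1$. The case $\Im\alpha_1>0$ is symmetric.

### 5.2 Every countable subset of $\mathbb T^2$ occurs

The empty set is $N(0)$. Let $\Gamma=\{\tau^1,\tau^2,\dots\}\subset\mathbb T^2$ be nonempty and countable, listed without repetition. Define
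$$\kappa_k(\lambda)=i\sum_{j=1}^2\frac{\tau^k_j+\lambda_j}{\tau^k_j-\lambda_j},\qquad F_k=\frac1{a_k-\kappa_k},$$
where $a_k\in\mathbb R$ differs from all finite values of $\kappa_k$ on $\Gamma$. Then $\Im F_k>0$ on $\mathbb D^2$.

We read Julia points and tangent maps of such functions in Cayley coordinates on the source. By §5.1, being a Julia point and having a linear tangent map do not depend on these coordinates.

At a point $\tau\in\mathbb T^2\setminus\{\tau^k\}$ there are two possibilities.

1. $F_k$ is holomorphic near $\tau$ and real on the torus. Then $\tau$ is a Julia point with linear tangent map.
2. $\kappa_k$ is holomorphic near $\tau$ and $\kappa_k(\tau)=a_k$. Then $|F_k|\to\infty$, so $\tau$ is not a Julia point. By the choice of $a_k$, this does not happen on $\Gamma$.

The point $\tau^k$ itself is a Julia point of $F_k$. In coordinates where it is $\alpha\in\mathbb R^2$, the function $\kappa_k$ equals $-\sum_jr_j/(z_j-\alpha_j)$ plus a real constant, with $r_1,r_2>0$. So the tangent map is $(r_1/h_1+r_2/h_2)^{-1}$, which is nonlinear.

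Fix coordinates at each $\tau^j$. Choose $\epsilon_k>0$ with
$$\epsilon_k\Big(|F_k(0)|+\sum_{j\le k}\theta_{F_k}(\tau^j)\Big)\le2^{-k}.$$
By repeated use of (7), the series $F=\sum_k\epsilon_kF_k$ converges locally uniformly.

The quotients defining $c(v)$ in (8) increase as $t\downarrow0$. By monotone convergence, at every point of the torus,
$$c_F(v)=\sum_k\epsilon_k\,c_{F_k}(v)\in[0,\infty]\qquad(v>0).$$
Taking $v=1$ shows that every point of $\Gamma$ is a Julia point of $F$. It also shows that every Julia point $\tau\in\mathbb T^2$ of $F$ is a Julia point of all the $F_k$.

By (8) and analytic continuation, a tangent map is linear exactly when $c$ is additive. At such a point $\tau$, the function $c_{F_k}$ is additive if and only if $\tau\ne\tau^k$. Hence $c_F$ is additive if and only if $\tau\notin\Gamma$.

It remains to pass to the disc without creating extra B-points where $F=\infty$. Let $\psi=(F-i)/(F+i)$, let $\chi$ be the Blaschke product with zeros $1-2^{-j}$ for $j\ge1$, and put $\varphi=\chi\circ\psi$.

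The function $\chi$ is holomorphic across $\mathbb T\setminus\{1\}$, with unimodular values and nonzero derivative there. It has no unimodular radial limit at $1$, so $1$ is not a B-point of $\chi$. Consider the factorization
$$\frac{1-|\varphi|}{1-\|\lambda\|_\infty}=\frac{1-|\chi(\psi)|}{1-|\psi|}\cdot\frac{1-|\psi|}{1-\|\lambda\|_\infty}.$$
By the Schwarz lemma, both factors are bounded below by positive constants. If $\tau$ is a B-point of $\varphi$, both are therefore bounded along a sequence tending to $\tau$. Along a subsequence, $\psi$ tends to a B-point $\omega$ of $\chi$. So $\omega\ne1$, and $\tau$ is a Julia point of $F$.

Conversely, let $\tau$ be a Julia point of $F$. Then $\psi(\tau)\in\mathbb T\setminus\{1\}$, and $\chi$ is locally biholomorphic there and preserves the circle. Thus $\tau$ is a B-point of $\varphi$, and it is a C-point exactly when the tangent map of $F$ is linear.

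Since $N(\varphi)\subset\mathbb T^2$, we conclude that $N(\varphi)=\Gamma$. ∎
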